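\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\jet}{\mathrm{j}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\SC}{\mathit{sc}}
\newcommand{\tc}{\mathit{tc}}
\newcommand{\pc}{\mathit{pc}}
\newcommand{\fc}{\mathit{fc}}

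\title{Hodge-like structures and causally restricted cohomology\\
beyond constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohomologies with spacelike compact or timelike compact supports control
the degeneracies of the Poisson structure of linear gauge theories. For
linearized gravity on a constant curvature background, Khavkine computed
them by means of a wave operator that acts on the Calabi complex and is
homotopic to zero. He conjectured that the resolutions of the Killing
sheaf on general backgrounds share this Hodge-like structure. We determine
how much of the conjecture is true. If powers of the wave operator are
allowed, a resolution that starts with the Killing operator and has a
Hodge-like structure for every auxiliary metric exists if and only if the
Killing equation is regular. On a regular background, second order wave
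operators suffice if and only if the metric is Einstein. This covers the
Kerr spacetime, and the formulas for causally restricted cohomologies,
both off-shell and on-shell, follow on all regular backgrounds. Without
regularity the conjecture and the formulas fail, as we show by a
cosmological and a vacuum example.
\end{abstract}

\section{Introduction}\label{sec:intro}
The generator of gauge transformations of a linear field theory is the
first operator in a differential complex. On a globally hyperbolic
spacetime, the degeneracies of the symplectic and Poisson structures of
the theory are governed by the cohomology of this complex, taken with
supports restricted by the causal structure or on solutions of a wave
equation~\cite{kh-peierls,benini}. In~\cite{kh-caus}, Khavkine reduced
these \emph{causally restricted cohomologies} to those with compact or
unrestricted supports in two cases. One is the de~Rham complex. The other
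is the Calabi complex~\cite{calabi,kh-calabi}, which starts with the
Killing operator $K[v]_{ab}=\nabla_av_b+\nabla_bv_a$ on a background of
constant curvature. His method needs a \emph{Hodge-like structure}:
differential operators $E_l$ which, together with the operators $B_l$ of
the complex, give cochain maps $P_l=E_{l+1}B_{l+1}+B_lE_l$ that are wave
operators, or Laplace type operators when a Riemannian metric is used to
build the $E_l$. He conjectured~\cite[Sec.6]{kh-caus} that all complexes
resolving the sheaf of Killing vectors on more general Lorentzian
backgrounds have such a structure.

Complexes of this kind are now available. After the earlier treatment of
locally symmetric spaces~\cite{gg}, compatibility complexes were
constructed for all operators of regular finite type in~\cite{kh-compat},
with explicit formulas for cosmological and Schwarzschild backgrounds, and
for the Kerr background in~\cite{aabkw}. See also~\cite{ks}. Their
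Hodge-like structure was explicitly left for future work in the
introduction of~\cite{aabkw}. To our knowledge it has not been found on
any background of non-constant curvature, apart from the classical
operators $P_0$ and $P_1$ of the de~Donder gauge. Here we construct it on
every background whose Killing equation is regular, and we show that
regularity is also necessary.

Section~\ref{sec:prelim} fixes the notation and introduces Hodge-like
structures of degree $N$, in which the $P_l$ are $N$-th powers of a wave
operator up to suitable lower order terms. The structure of~\cite{kh-caus}
has degree $1$. In Section~\ref{sec:complex}, we recall regularity and
construct a compatibility complex with good control over differential
orders. Section~\ref{sec:hodge} contains the main results. Hodge-like
structures exist for all auxiliary metrics if and only if $K$ is regular
(Theorem~\ref{thm:main}). In that case, degree $1$ is attained for the
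background metric if and only if it is Einstein, and for all auxiliary
metrics if and only if it has constant curvature
(Theorem~\ref{thm:einstein}). The causally restricted cohomologies are
computed in Section~\ref{sec:comp}. Section~\ref{sec:irreg} disproves the
conjecture in its unrestricted form. There we exhibit a spacetime whose
Killing sheaf has a finite differential resolution, while the cohomology
formulas of~\cite{kh-caus} fail for every complex that starts with $K$. We
also show that the vacuum Einstein equations do not prevent such a failure.
Section~\ref{sec:notes} treats the dependence on the choice of complex and
Yang-Mills theory, and Section~\ref{sec:discuss} says what remains open.

Several ingredients are not ours. The reduction of a regular operator to a
flat connection is used as in~\cite{kh-compat}. The complex of
Section~\ref{sec:complex} is a version of the classical constructions of
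Goldschmidt and Janet~\cite{goldschmidt,seiler}. We derive it from scratch
because we need its precise filtration properties. The deduction of the
cohomology formulas from a Hodge-like structure follows~\cite{kh-caus}. It
was put in a general setting by Benini, Musante and Schenkel~\cite{bms},
who call the $E_l$ a \emph{Green's witness}. On regular backgrounds, the
off-shell formulas could also be obtained by combining~\cite{kh-compat}
with the de~Rham results of~\cite{kh-caus,benini}. The new points are the
existence of the Hodge-like structure, which the on-shell groups need even
for their definition, the converse statements and the counterexamples.

\section{Preliminaries}\label{sec:prelim}
\subsection{Differential complexes}\label{sec:dmod}
Let $M$ be a connected manifold of dimension $n\ge2$, and let
$\OO=C^\infty(M)$. Taking sections identifies vector bundles with finitely
generated projective $\OO$-modules. Differential operators are linear, with
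smooth coefficients and with order bounded on $M$. We write $\D$ for the
ring of scalar operators, $\D(V)$ for the projective left $\D$-module of
operators $\Gamma(V)\to\OO$, and $\D_r(V)=\Gamma((J^rV)^*)$ for those of
order at most $r$. Their principal symbols are sections of
$S^r\otimes V^*$, where $S=\bigoplus_rS^r$ is the symmetric algebra of
$TM$. The $\D$-linear maps $\D(U)\to\D(V)$ are the right compositions with
operators $B\colon\Gamma(V)\to\Gamma(U)$. We denote the principal symbol of
$B$ by $\sigma(B)$, the set of all compositions $LB$ by $\D B$, and the set
of those with $\ord L\le j$ by $\D_jB$. Every bundle is a summand of a
trivial one, so factorization statements for scalar valued operators $L$
also apply to bundle valued ones.

A \emph{differential complex} is a sequence of operators
\begin{equation}
 0\longrightarrow\Gamma(C_0)\xrightarrow{B_1}\Gamma(C_1)
 \xrightarrow{B_2}\Gamma(C_2)\xrightarrow{B_3}\cdots,
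 \qquad B_{l+1}B_l=0,\quad B_0=0.
\end{equation}
It is \emph{locally exact} if it is exact on germs at each $C_l$ with
$l\ge1$. It then resolves the solution sheaf $\K$ of $K=B_1$. It is a
\emph{compatibility complex} for $K$ if $LB_l=0$ implies $L\in\D B_{l+1}$
for all $l\ge1$. This says that the $\D(C_l)$ form a projective resolution
of the module
\[
 \M_K=\D(C_0)/\D K .
\]
By the comparison theorem for projective resolutions, compatibility
complexes with isomorphic modules $\M_K$ are homotopy equivalent through
differential operators. Hence they have the same cohomology, whatever the
support condition, and if one is locally exact then so is the other. The
twisted de~Rham complex of a flat connection on a bundle $W$ is a locally
exact compatibility complex, with module
$\Gamma(W^*)$~\cite[Prp.8]{kh-compat}.

Suppose that $M$ carries a globally hyperbolic Lorentzian metric. A closed
set $A$ is \emph{retarded} ($+$), \emph{advanced} ($-$) or \emph{spacelike
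compact} ($\SC$) if it lies in $J^+(Q)$, $J^-(Q)$ or $J^+(Q)\cup J^-(Q)$,
respectively, for some compact $Q$. It is \emph{past compact} ($\pc$) or
\emph{future compact} ($\fc$) if $A\cap J^-(Q)$, respectively
$A\cap J^+(Q)$, is compact for every compact $Q$. It is \emph{timelike
compact} ($\tc$) if it is both. We write $\Gamma_X$ for sections with
supports of type $X$ and $HC^l_X$ for the cohomology of a differential
complex on such sections. Here $X=c$ stands for compact supports, and an
absent $X$ for unrestricted ones.

An operator $P$ on $V$ is \emph{Green hyperbolic} if it has inverses $\G_+$
on $\Gamma_\pc(V)$ and $\G_-$ on $\Gamma_\fc(V)$ with
$\supp\G_\pm f\subseteq J^\pm(\supp f)$, and the same holds for its formal
adjoint $P^*$. The transposes of $\G_\pm$ are then the advanced and
retarded Green operators of $P^*$, in this order. Normally hyperbolic
operators are Green hyperbolic~\cite{bgp,baer}. A \emph{Green's
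witness}~\cite{bms} for a complex is a family of differential operators
$E_l\colon\Gamma(C_l)\to\Gamma(C_{l-1})$ such that all the cochain maps
\begin{equation}\label{eq:P}
 P_l=E_{l+1}B_{l+1}+B_lE_l
\end{equation}
are Green hyperbolic. In that case $\G_\pm$ commute with the $B_l$, so
$E\G_\pm$ is a contracting homotopy, and
\begin{equation}\label{eq:vanish}
 HC^l_X=0\qquad\text{for } X=+,-,\pc,\fc .
\end{equation}

\subsection{Hodge-like structures}\label{sec:polywave}
An \emph{auxiliary metric} is a non-degenerate section $\gamma$ of $S^2$,
of any signature. On each bundle $V$, choose a second order operator
$\square$ with principal symbol $\gamma(\xi,\xi)\,\id_V$. We call $P$ a
\emph{polywave operator of degree $N\ge1$} if
\begin{equation}\label{eq:polywave}
 P=\square^N+\sum_{j=1}^N\square^{N-j}A_j,\qquad \ord A_j\le j .
\end{equation}
Its principal symbol is $\gamma(\xi,\xi)^N\id_V$, so it is elliptic when
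$\gamma$ is Riemannian. For Lorentzian $\gamma$, degree $1$ means normally
hyperbolic. For $N>1$, the restriction on the lower order terms is a Levi
condition, familiar from the theory of operators with characteristics of
constant multiplicity~\cite{chazarain}.

If $T$ is an operator of order at most $r$ between two bundles, then
$\Theta T=T\square-\square T$ has order at most $r+1$. Moreover,
\[
 T\square^p=\sum_{i=0}^p\binom pi\square^{p-i}\,\Theta^iT .
\]
This identity shows that the class~\eqref{eq:polywave} does not depend on
the choice of $\square$ (take $T=\id$) and is closed under formal adjoints.
It also shows that, for $P$ as in~\eqref{eq:polywave},
\begin{equation}\label{eq:commute}
 TP-\square^NT=\sum_{j=1}^N\square^{N-j}T_j,\qquad\ord T_j\le r+j .
\end{equation}

A \emph{Hodge-like structure of degree $N$ for $\gamma$} on a differential
complex is a family of differential operators $E_l$, with
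$\ord E_1\le2N-1$, such that all the $P_l$ in~\eqref{eq:P} are polywave
operators of degree $N$. By~\cite[Secs.4.2--3]{kh-caus}, the Calabi complex
has such structures of degree $1$, both for the background metric and for
Riemannian auxiliary metrics. The next lemma shows that a higher degree
does no harm to hyperbolicity.

\begin{lem}\label{lem:green}
If $\gamma$ is the inverse of a globally hyperbolic Lorentzian metric, then
every polywave operator $P$ is Green hyperbolic.
\end{lem}
\begin{proof}
Put $u_0=u$ and $u_i=\square u_{i-1}+A_iu$, so that $u_N=Pu$. For
$0\le i<N$, let $a=N-1-i$ and let $U_i=\jet^au_i$ be the $a$-jet of $u_i$.
Any operator of order at most $a+1$ is a first order operator composed with
$\jet^a$. So, up to a first order operator applied to $U_i$, the expression
$\square U_i$ equals
\[
 \jet^a\square u_i=\jet^au_{i+1}-\jet^aA_{i+1}u .
\]
The last term has order at most $N$ in $u$, so it is of first order in
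$U_0$. The term $\jet^au_{i+1}$ is of first order in $U_{i+1}$ if $i<N-1$,
and equals $Pu$ if $i=N-1$. Hence there is a normally hyperbolic operator
$\hat P$ on $\bigoplus_iJ^{N-1-i}V$ with $\hat P\iota=\kappa P$, where
$\iota u=(U_i)$ and $\kappa$ is the inclusion of the last summand. Let
$\pi$ be the bundle map that extracts $u$ from $U_0$, and let $\hat\G_\pm$
be the Green operators of $\hat P$. Then $\pi\hat\G_\pm\kappa$ are left
inverses of $P$ on $\Gamma_\pc$ and $\Gamma_\fc$, with the required support
property.

The same construction applies to $P^*$. The transposes of its left inverses
are again Green operators of a normally hyperbolic operator composed with
bundle maps, and they are right inverses of $P$ on $\Gamma_\fc$ and
$\Gamma_\pc$. So the left inverses of $P$ are two-sided, and by symmetry so
are those of $P^*$.
\end{proof}

\section{Compatibility complex}\label{sec:complex}
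\subsection{Regularity}\label{sec:reg}
We say that a first order operator $K\colon\Gamma(C_0)\to\Gamma(C_1)$ is of
\emph{Killing type} if its prolonged symbol
$S^2T^*M\otimes C_0\to T^*M\otimes C_1$ is injective. For the Killing
operator of a pseudo-Riemannian metric this map is bijective. The covariant
derivative of any linear connection is another example. Throughout
Sections~\ref{sec:complex} to~\ref{sec:comp}, $K$ is of Killing type.

Dually, composition with $\sigma(K)$ is a surjection
$S^r\otimes C_1^*\to S^{r+1}\otimes C_0^*$ for $r=1$, hence for all
$r\ge1$. Its kernel is a vector bundle $Y_r$. By induction on $r$,
\begin{equation}\label{eq:reduce}
 \D_{r+1}(C_0)=\D_rK+\D_1(C_0)\qquad(r\ge1).
\end{equation}
For $r\ge1$, define
\[
 \Y_r=\{L\in\D_r(C_1)\mid\ord LK\le1\},\qquad
 \Z_r=\{L\in\D_r(C_1)\mid LK=0\},\qquad I_r=\Y_rK .
\]
The module $\Y_r$ is the kernel of the surjection
$\D_r(C_1)\to\D_{r+1}(C_0)/\D_1(C_0)$, so it is finitely generated and
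projective over $\OO$. By~\eqref{eq:reduce}, the principal symbol gives an
isomorphism
\begin{equation}\label{eq:grY}
 \Y_r/\Y_{r-1}\cong\Gamma(Y_r)\qquad(r\ge2).
\end{equation}
The union $I=\D K\cap\D_1(C_0)$ of the increasing chain
$I_1\subseteq I_2\subseteq\cdots$ consists of all the first order
consequences of the equation $K[v]=0$. We call $K$ \emph{regular} if
$I=I_s$ for some $s\ge1$. A background metric is called regular if its
Killing operator is. The following standard argument shows that this is the
notion of \emph{regular finite type} used in~\cite{kh-compat}.

\begin{lem}\label{lem:flat}
The operator $K$ is regular if and only if $\M_K\cong\Gamma(W^*)$ for a
vector bundle $W$ with a flat connection. In that case $I$ is a projective
$\OO$-module, the sheaf $\K$ is locally constant, and every compatibility
complex for $K$ is locally exact.
\end{lem}
\begin{proof}
By~\eqref{eq:reduce}, $\M_K=\D_1(C_0)/I$. If this quotient is projective
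over $\OO$, then $I$ is a direct summand of $\D_1(C_0)$. So it is
projective and finitely generated, and equals some $I_s$.

Conversely, let $I=I_s$, with generators $T_1,\dots,T_p$. There is a
connection on $(J^1C_0)^*$ such that $\nabla_XT-X\circ T\in\D K$ for all
vector fields $X$ and $T\in\D_1(C_0)$. Indeed, for an arbitrary connection
the class of this difference in $\M_K$ is $\OO$-bilinear in $X$ and $T$. By
projectivity it lifts to a tensor, which we subtract from the connection.
Now $\nabla_XI\subseteq I$. Along an integral curve of $X$, the pairings of
the $T_i$ with a parallel section of $J^1C_0$ therefore satisfy a
homogeneous linear system of ordinary differential equations. Hence the
common kernel $W$ of the $T_i$ has constant rank, and $\M_K=\Gamma(W^*)$. A
$\D$-module structure on $\Gamma(W^*)$ is a flat connection. The last two
assertions follow by comparison with the twisted de~Rham complex.
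\end{proof}

\begin{prop}\label{prp:examples}
Suppose that $M$ is covered by finitely many charts, on each of which the
components of $g$ and $g^{-1}$ lie in a Noetherian algebra $\mathcal A$ of
smooth functions that is closed under partial derivatives. Then $g$ is
regular.
\end{prop}
\begin{proof}
In a chart, $K[v]_{ab}=\partial_av_b+\partial_bv_a-2\Gamma^c_{ab}v_c$ has
coefficients in $\mathcal A$ and a constant principal symbol. So the
surjection that defines $\Y_r$ is a matrix over $\mathcal A$ with a right
inverse over $\mathcal A$. Hence $\Y_r$, and with it $I_r$, is generated by
its elements with coefficients in $\mathcal A$. For $I_r$, these elements
form an increasing chain of submodules of a finitely generated
$\mathcal A$-module, which must stabilize. A partition of unity combines
the finitely many charts.
\end{proof}

One choice of $\mathcal A$ is the algebra of rational functions without
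poles in the chart. This applies to the Schwarzschild and Kerr metrics, in
ingoing coordinates with stereographic charts on the sphere. Another choice
is the algebra of functions analytic near a closed cube, which is
Noetherian~\cite{frisch}. So a real analytic metric is regular on every
relatively compact domain. Cosmological examples are given
in~\cite{kh-compat}.

\subsection{Construction of the complex}\label{sec:construct}
Let $x\in M$. A graded module $G$ over the polynomial ring $S_x$ is
\emph{$k$-linear} if it vanishes in degrees below $k$ and $\Tor_i(G,\R)$ is
concentrated in degree $k+i$ for each $i$. It is then generated in degree
$k$. The ideal $S_x^{\ge k}$ is $k$-linear, and so is a vector space placed
in degree $k$. Extensions of $k$-linear modules are $k$-linear. The next
lemma is an instance of a general fact about truncations~\cite{eg}.

\begin{lem}\label{lem:linear}
For each $k\ge2$, the fibers of $Y_{\ge k}=\bigoplus_{r\ge k}Y_r$ are
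$k$-linear.
\end{lem}
\begin{proof}
The module $Y_{\ge k-1}$ is the kernel of a surjection
$S^{\ge k-1}\otimes C_1^*\to S^{\ge k}\otimes C_0^*$. Both sides are
$(k-1)$-linear, once the grading of the target is shifted by $1$. By the
long exact sequence, $\Tor_i(Y_{\ge k-1},\R)$ lies in degrees at most
$k+i$. The sequence $0\to Y_{\ge k}\to Y_{\ge k-1}\to Y_{k-1}\to0$ gives
the same bound for $\Tor_i(Y_{\ge k},\R)$. This group vanishes in degrees
below $k+i$, because $Y_{\ge k}$ vanishes in degrees below $k$.
\end{proof}

\begin{prop}\label{prp:complex}
Let $K$ be regular, with $I=I_s$. Put $m_1=1$, $m_2=s+1$ and $m_l=1$ for
$l\ge3$. There is a compatibility complex for $K$, with $\ord B_l\le m_l$
and $C_l=0$ for $l>n+2$, that has the following properties for all $l\ge0$.
Here $\sigma(B_l)$ is the symbol of degree $m_l$.
\begin{itemize}
\item[(a)] If $L\in\D B_{l+1}$ has order at most $m_{l+1}+j$, then
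 $L\in\D_jB_{l+1}$. This holds for $j\ge0$ if $l\ge1$, and for $j\ge s$ if
 $l=0$.
\item[(b)] If $j\ge1$ and $\ell$ is a symbol of degree $m_{l+1}+j$ on $C_l$
 with $\ell\,\sigma(B_l)=0$, then $\ell$ is the principal symbol of an
 element of $\D_jB_{l+1}$.
\end{itemize}
\end{prop}
\begin{proof}
For $r\ge s$, the sequence $0\to\Z_r\to\Y_r\to I\to0$ is exact. It splits
by Lemma~\ref{lem:flat}, so $\Z_r$ is finitely generated and projective.
Together with~\eqref{eq:grY}, it gives
\begin{equation}\label{eq:grZ}
 \Z_r/\Z_{r-1}\cong\Gamma(Y_r)\qquad(r\ge s+1).
\end{equation}

Consider a $\D$-module $\N$ with an exhaustive filtration
$0=\N_{-1}\subseteq\N_0\subseteq\N_1\subseteq\cdots$ that is compatible
with the order filtration of $\D$. Call it \emph{linear} if
$\N_j/\N_{j-1}=\Gamma(G_j)$ for vector bundles $G_j$, and all fibers of
$G=\bigoplus_jG_j$ are $0$-linear.

The module $\N^{(2)}=\bigcup_r\Z_r$, filtered by $\N^{(2)}_j=\Z_{s+1+j}$,
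is linear. Indeed, by~\eqref{eq:grZ}, the principal symbol maps its $G$
onto $Y_{\ge s+1}$, shifted so as to start in degree $0$. The kernel is the
bundle whose sections are $\Z_s$, placed in degree $0$. So
Lemma~\ref{lem:linear} applies.

Given a linear module $\N$, put $V=G_0^*$ and consider the natural map
$\varpi\colon\D(V)=\D\otimes_\OO\N_0\to\N$. The bundle maps
$S^j\otimes G_0\to G_j$ are surjective, so $\varpi(\D_j(V))=\N_j$. Filter
$\N'=\ker\varpi$ by $\N'_j=\N'\cap\D_{j+1}(V)$. Then $\N'_{-1}=0$, and
$\N'_j/\N'_{j-1}$ consists of the sections of
$G'_j=\ker(S^{j+1}\otimes G_0\to G_{j+1})$. In each fiber,
$\Tor_i(G',\R)$ is $\Tor_{i+1}(G,\R)$ with its degree lowered by $1$. So
$\N'$ is again linear.

Starting from $\N^{(2)}$, define $\N^{(l+1)}=(\N^{(l)})'$, and let $C_l$ be
the bundle $V$ of $\N^{(l)}$. The composition
$\D(C_l)\to\N^{(l)}\subseteq\D(C_{l-1})$ defines $B_l$. By construction,
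this is a compatibility complex with $\ord B_l\le m_l$. Since $\Tor_i$
vanishes over $S_x$ for $i>n$, we have $C_l=0$ for $l>n+2$.

For $l\ge1$, property (a) restates $\varpi(\D_j(V))=\N_j$ for
$\N=\N^{(l+1)}$. For $l=0$, it follows from~\eqref{eq:reduce} and
$I=I_s\subseteq\D_sK$. Property (b) is~\eqref{eq:reduce} for $l=0$, and it
follows from~\eqref{eq:grZ} and (a) for $l=1$. For $l\ge2$, choose $L$ of
order $j+1$ with symbol $\ell$. Then $\ord LB_l\le m_l+j$, so by (a) we
have $LB_l=L'B_l$ with $\ord L'\le j$. The operator $L-L'$ has symbol
$\ell$ and annihilates $B_l$. By (a) again, it lies in $\D_jB_{l+1}$.
\end{proof}

\section{Existence of Hodge-like structures}\label{sec:hodge}
\subsection{Arbitrary degree}\label{sec:anydeg}
The key step is to push a polywave operator from one node of the complex to
the next. We do this by a long division in powers of $\square$.

\begin{lem}\label{lem:push}
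In the complex of Proposition~\ref{prp:complex}, let $P_l$ be a polywave
operator of degree $N$ on $C_l$ with $B_{l+1}P_l\in\D B_{l+1}$. If $l=0$,
assume also that $N\ge s$. Then there is a polywave operator $P_{l+1}$ of
degree $N$ on $C_{l+1}$ with $P_{l+1}B_{l+1}=B_{l+1}P_l$.
\end{lem}
\begin{proof}
Write $B=B_{l+1}$ and $m=m_{l+1}$. We show by induction on $j=1,\dots,N$
that
\begin{equation}\label{eq:division}
 BP_l=\Bigl(\square^N+\sum_{i=1}^{j-1}\square^{N-i}A_i\Bigr)B
  +\sum_{i=j}^N\square^{N-i}T_i,
\end{equation}
with $\ord A_i\le i$ and $\ord T_i\le m+i$. For $j=1$ this
is~\eqref{eq:commute}.

Assume~\eqref{eq:division} for some $j<N$. The last sum belongs to $\D B$,
so it annihilates $B_l$. Its $i$-th term has order at most $2N+m-i$, so its
symbol of degree $2N+m-j$ is $\gamma^{N-j}\sigma(T_j)$, with $\sigma(T_j)$
taken in degree $m+j$. Therefore $\gamma^{N-j}\sigma(T_j)\sigma(B_l)=0$.
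The rings $S_x$ have no zero divisors, so $\sigma(T_j)\sigma(B_l)=0$. By
Proposition~\ref{prp:complex}(b), $T_j=A_jB+T'$ with $\ord A_j\le j$ and
$\ord T'\le m+j-1$. Since $\ord\square T'\le m+j+1$, we may absorb
$\square T'$ into $T_{j+1}$. This gives~\eqref{eq:division} for $j+1$.

For $j=N$, the remainder $T_N$ belongs to $\D B$ and has order at most
$m+N$. By Proposition~\ref{prp:complex}(a), $T_N=A_NB$ with
$\ord A_N\le N$. We take $P_{l+1}=\square^N+\sum_i\square^{N-i}A_i$.
\end{proof}

\begin{prop}\label{prp:extend}
Let $K$ be regular. Suppose that $\ord E_1\le2N-1$, and that $P_0=E_1K$ and
$P_1$ are polywave operators of degree $N$ with $P_1K=KP_0$. Then $E_1$,
$P_0$ and $P_1$ extend to a Hodge-like structure of degree $N$ on the
complex of Proposition~\ref{prp:complex}.
\end{prop}
\begin{proof}
Let $l\ge1$ and suppose that $P_lB_l=B_lP_{l-1}$. Then $B_{l+1}P_lB_l=0$,
so $B_{l+1}P_l\in\D B_{l+1}$, and Lemma~\ref{lem:push} provides $P_{l+1}$.
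This defines all the $P_l$. If $E_1,\dots,E_l$ satisfy~\eqref{eq:P} up to
the node $C_{l-1}$, then
\[
 (P_l-B_lE_l)B_l=B_l(P_{l-1}-E_lB_l)=B_lB_{l-1}E_{l-1}=0 .
\]
Hence $P_l-B_lE_l=E_{l+1}B_{l+1}$ for some $E_{l+1}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $K$ be the Killing operator of a pseudo-Riemannian metric, or any other
operator of Killing type. The following are equivalent.
\begin{itemize}
\item[(i)] $K$ is regular.
\item[(ii)] There are an integer $s$ and a finite, locally exact
 compatibility complex for $K$ that has a Hodge-like structure of degree
 $N$ for every auxiliary metric and every $N\ge s$.
\item[(iii)] For each Riemannian auxiliary metric, some differential
 complex with $B_1=K$ has a Hodge-like structure of some degree.
\end{itemize}
\end{thm}
\begin{proof}
Assume (i) and take the complex of Proposition~\ref{prp:complex}, which is
locally exact by Lemma~\ref{lem:flat}. Given $\gamma$,
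Equation~\eqref{eq:reduce} provides a first order operator $E$ such that
$EK$ has principal symbol $\gamma(\xi,\xi)\,\id$. Put $E_1=(EK)^{N-1}E$.
Then $P_0=E_1K=(EK)^N$ is a polywave operator of degree $N$, and
$KP_0\in\D K$. For $N\ge s$, Lemma~\ref{lem:push} gives $P_1$, and
Proposition~\ref{prp:extend} gives (ii). Clearly (ii) implies (iii).

Assume (iii). Choose Riemannian metrics $\gamma_1,\dots,\gamma_p$ that span
$S^2$ at every point. They can be obtained from one Riemannian metric by
adding to it finitely many pointwise small sections that span $S^2$. Let
$N_i$ be the degree of a Hodge-like structure for $\gamma_i$, and consider
its operators $E_1$ and $P_1$. They satisfy $P_1K=KE_1K$. For $L\in\Y_2$,
the operator
\[
 LP_1-(LK)E_1
\]
therefore annihilates $K$. Its second term has order at most $2N_i$,
because $\ord LK\le1$. So it is an element of $\Z_{2N_i+2}$ with principal
symbol $\gamma_i^{N_i}\sigma(L)$. By~\eqref{eq:grY}, $\sigma(L)$ is an
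arbitrary section of $Y_2$.

The principal symbols of the operators that annihilate $K$ form a module
over $\Gamma(S)$. Put $\nu=\sum_iN_i$. The bundle $S^{2\nu}$ is spanned by
the monomials of degree $\nu$ in the $\gamma_i$, and each of them is
divisible by some $\gamma_i^{N_i}$. By Lemma~\ref{lem:linear}, $Y_{\ge2}$
is generated by $Y_2$. It follows that, for $r\ge2\nu+2$, every section of
$Y_r$ is the symbol of an element of $\Z_r$. By~\eqref{eq:grY}, this means
that $\Y_r=\Z_r+\Y_{r-1}$, and hence $I_r=I_{r-1}$. So $K$ is regular.
\end{proof}

\subsection{Wave operators of second order}\label{sec:degone}
Now let $K$ be the Killing operator of $g$. The complex of
Proposition~\ref{prp:complex} attains degree $1$ whenever any complex that
starts with $K$ does.

\begin{thm}\label{thm:einstein}
Let $g$ be a regular pseudo-Riemannian metric, with Riemann tensor $R$, and
let $\gamma$ be an auxiliary metric. The following are equivalent.
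\begin{itemize}
\item[(i)] The complex of Proposition~\ref{prp:complex} has a Hodge-like
 structure of degree $1$ for $\gamma$.
\item[(ii)] Some differential complex with $B_1=K$ has one.
\item[(iii)] For every vector field $v$, the tensor
 $\gamma^{cd}(\Lie_vR)_{acbd}$ vanishes at each point where $K[v]$ does.
\end{itemize}
These conditions hold for $\gamma=g^{-1}$ if and only if $\Ric=\lambda g$
with $\lambda$ constant. They hold for all Riemannian $\gamma$ if and only
if $g$ has constant curvature.
\end{thm}
\begin{proof}
Let $\dot R$ be the linearization of the covariant Riemann tensor, so that
$\dot R[K[v]]=\Lie_vR$. Define
\[
 \rho[h]_{ab}=\gamma^{cd}\dot R[h]_{acbd},\qquad
 E[h]_a=\gamma^{bc}\bigl(\nabla_bh_{ca}-\tfrac12\nabla_ah_{bc}\bigr).
\]
With the convention $\Ric_{ab}=g^{cd}R_{acbd}$, the principal symbol of
$-2\rho$ is
\[
 h_{ab}\mapsto\gamma^{cd}(\xi_c\xi_dh_{ab}+\xi_a\xi_bh_{cd}
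  -\xi_a\xi_ch_{db}-\xi_b\xi_ch_{da}).
\]
It follows that both $EK$ and $KE-2\rho$ have principal symbol
$\gamma(\xi,\xi)\,\id$. The operator
$\rho K[v]=\gamma^{cd}(\Lie_vR)_{acbd}$ is of first order in $v$.

Assume (iii). The bundle map $J^1C_0\to C_1$ defined by $K$ is surjective,
so $\rho K=\mu K$ for a bundle endomorphism $\mu$ of $C_1$. Then $E_1=E$,
$P_0=EK$ and $P_1=KE-2(\rho-\mu)$ satisfy the hypotheses of
Proposition~\ref{prp:extend}. This proves (i), and (i) implies (ii).

Assume (ii). The prolonged symbol of $K$ is bijective, so the symbol of the
first order operator $E_1$ is determined by that of $E_1K$. Thus
$\sigma(E_1)=\sigma(E)$, and $P_1-KE_1=-2\rho+L$ with $\ord L\le1$. The
left hand side annihilates $K$, so $2\rho K[v]=LK[v]$. If $K[v]$ vanishes
at $x$, we can change the second derivatives of $v$ at $x$ so that the
$1$-jet of $K[v]$ vanishes there, again by the bijectivity of the prolonged
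symbol. This does not change $\rho K[v](x)$, which is therefore zero. So
(iii) holds.

At a point where $K[v]=0$, the vector $v$ and the endomorphism
$A=\nabla v\in\mathfrak{so}(g)$ are arbitrary. For $\gamma=g^{-1}$,
condition (iii) thus says that $\nabla\Ric=0$ and that $\Ric$ is invariant
under $\mathfrak{so}(g)$. This is the Einstein condition. The Riemannian
$\gamma$ span $S^2$, and an algebraic curvature tensor is determined by its
symmetrization over the second and fourth indices. So (iii) holds for all
Riemannian $\gamma$ exactly when $\nabla R=0$ and $R$ is invariant under
$\mathfrak{so}(g)$. This is the condition of constant curvature.
\end{proof}

For an Einstein metric and $\gamma=g^{-1}$, the operator $\rho-\mu$ is the
linearization of $\Ric-\lambda g$, and $P_0$, $P_1$ are the classical
operators of the de~Donder gauge~\cite[Sec.7.5]{wald}. Since
$P_2B_2=B_2P_1=-2B_2(\rho-\mu)$, we obtain a wave equation of the kind
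anticipated in~\cite{aabkw}.

\begin{cor}\label{cor:invariants}
On a regular Lorentzian Einstein background, such as Kerr, there are a
complete set of local gauge invariants $B_2[h]$ and a normally hyperbolic
operator $P_2$ such that $P_2[B_2[h]]=0$ whenever $h$ solves the linearized
Einstein equations.
\end{cor}

\section{Computation of cohomology groups}\label{sec:comp}
Given a Hodge-like structure, let $HC^l_P$ and $HC^l_{P,\SC}$ be the
cohomologies of the subcomplex $\ker P_l$, with unrestricted and spacelike
compact supports. The following theorem removes the hypothesis of constant
curvature from the main result of~\cite[Sec.4.4]{kh-caus}.

\begin{thm}\label{thm:cohom}
Let $(M,g)$ be globally hyperbolic, and let $K$ be a regular operator of
Killing type. Every compatibility complex for $K$ satisfies $HC^l_X=0$ for
$X=+,-,\pc,\fc$, and
\begin{equation}\label{eq:offshell}
 HC^l_\SC\cong HC^{l+1}_c,\qquad HC^l_\tc\cong HC^{l-1}.
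\end{equation}
The complex of Proposition~\ref{prp:complex} has Hodge-like structures for
$\gamma=g^{-1}$, and each of them satisfies
\begin{equation}\label{eq:onshell}
 HC^l_{P,\SC}\cong HC^l_c\oplus HC^{l+1}_c,\qquad
 HC^l_P\cong HC^l\oplus HC^{l-1}.
\end{equation}
\end{thm}
\begin{proof}
By Section~\ref{sec:dmod}, it suffices to treat the complex of
Proposition~\ref{prp:complex}. It has a Hodge-like structure by
Theorem~\ref{thm:main}, which is a Green's witness by
Lemma~\ref{lem:green}. So~\eqref{eq:vanish} holds. Let $\chi$ be a smooth
function that equals $0$ in the past of one Cauchy surface and $1$ in the
future of another. The decomposition $u=\chi u+(1-\chi)u$ shows that
\[
 0\to\Gamma_c\to\Gamma_+\oplus\Gamma_-\to\Gamma_\SC\to0,\qquad
 0\to\Gamma_\tc\to\Gamma_\pc\oplus\Gamma_\fc\to\Gamma\to0
\]
are exact sequences of complexes. Their middle terms are acyclic, so the
connecting homomorphisms are the isomorphisms~\eqref{eq:offshell}.

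With $\G=\G_+-\G_-$, we also have the exact sequences of complexes
\[
 0\to\Gamma_c\xrightarrow{P}\Gamma_c\xrightarrow{\G}
  \Gamma_\SC\cap\ker P\to0,\qquad
 0\to\Gamma_\tc\xrightarrow{P}\Gamma_\tc\xrightarrow{\G}\ker P\to0 .
\]
Indeed, $Pu=0$ implies $u=\G P(\chi u)$. If $\G f=0$, then
$\G_+f=\G_-f$ has compact, respectively timelike compact, support.
By~\eqref{eq:P}, $P$ induces zero in cohomology. The long exact sequences
therefore break into
\[
 0\to HC^l_c\to HC^l_{P,\SC}\to HC^{l+1}_c\to0,\qquad
 0\to HC^l_\tc\to HC^l_P\to HC^{l+1}_\tc\to0 .
\]
Together with~\eqref{eq:offshell}, they give~\eqref{eq:onshell}.
\end{proof}

The formal adjoints of the $E_l$ are a Green's witness for the formally
adjoint complex. So the same proof applies to it and extends the homology
statements of~\cite[Sec.4.4]{kh-caus}.

\begin{cor}\label{cor:cauchy}
If $\Sigma$ is a smooth spacelike Cauchy surface, then
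\begin{align*}
 HC^l_\SC&\cong H^l_c(\Sigma,\K), &
 HC^l_{P,\SC}&\cong H^l_c(\Sigma,\K)\oplus H^{l-1}_c(\Sigma,\K),\\
 HC^l_\tc&\cong H^{l-1}(\Sigma,\K), &
 HC^l_P&\cong H^l(\Sigma,\K)\oplus H^{l-1}(\Sigma,\K).
\end{align*}
\end{cor}
\begin{proof}
By Lemma~\ref{lem:flat}, $HC^l$ and $HC^l_c$ are twisted de~Rham
cohomologies of $M\cong\R\times\Sigma$. So $HC^l\cong H^l(\Sigma,\K)$ and
$HC^l_c\cong H^{l-1}_c(\Sigma,\K)$.
\end{proof}

\begin{rem}
For the exterior of a rotating Kerr black hole, $\Sigma=\R\times S^2$ and
$\K$ is the constant sheaf $\R^2$. The $P_l$ can be taken normally
hyperbolic. Then $HC^l_\SC\cong\R^2$ for $l=1,3$ and
$HC^l_{P,\SC}\cong\R^2$ for $l=1,2,3,4$. Both vanish in all other degrees.
\end{rem}

\section{Irregular backgrounds}\label{sec:irreg}
Theorem~\ref{thm:main} leaves two ways in which the conjecture might
survive without regularity. An irregular background might have no
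resolution at all, or its resolutions might have a Green's witness of some
other kind. The first example below closes both. The second shows that
regularity cannot be dropped for Einstein metrics either.

\subsection{A cosmological example}\label{sec:flrw}
Define
\[
 b(t)=e^{-1/t},\qquad
 \alpha(t)=\exp\Bigl(-\int_t^1\frac{\dd t'}{b(t')}\Bigr)\qquad(t>0),
\]
and $b=\alpha=0$ for $t\le0$. Then $b\dot\alpha=\alpha$. For each $p$, the
ratio $\alpha/b^p$ increases for small $t>0$, because its logarithmic
derivative is $1/b-p/t^2$. By induction, $b^r\alpha^{(r)}=\beta_r\alpha$,
where $\beta_r$ is smooth and equals $1$ for $t\le0$. In particular,
$\alpha$ is smooth. Choose $0<\varepsilon\le1$ such that
$\beta_3+2\beta_1\beta_2\alpha>0$ for $t<\varepsilon$. Consider the
globally hyperbolic spacetime
\begin{equation}\label{eq:flrw}
 M=(-\infty,\varepsilon)\times\R^{n-1},\qquad
 g=-\dd t^2+e^{2\alpha(t)}\sum_i\dd x_i^2 ,
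\end{equation}
which is flat for $t\le0$. Put $\vartheta=b\,\partial_t$, and let
$\OO[\partial_t]\subset\D$ be the ring of operators that contain no spatial
derivatives.

\begin{lem}\label{lem:ode}
(a) At every point, $\vartheta-1$ is surjective on germs of smooth
functions of $t$, and its kernel is spanned by $\alpha$.
(b) If $L\in\OO[\partial_t]$ and $L[\alpha]=0$, then $L=L'(\vartheta-1)$
for a unique $L'\in\OO[\partial_t]$.
\end{lem}
\begin{proof}
(a) Only surjectivity at $t=0$ needs an argument. Given $w$, let $h=-w$ for
$t\le0$, and let $h$ be any solution of $(\vartheta-1)h=w$ for $t>0$. For
$p\ge3$, the function $h_p=h+\sum_{i=0}^{p-1}\vartheta^iw$ vanishes for
$t\le0$. For $t>0$ it solves $(\vartheta-1)h_p=\vartheta^pw$. Each
derivative of $\vartheta^pw$ is $O(b^pt^{-C})$ for some $C$. Take
$\delta>0$ so small that $\alpha/b^{p-2}$ increases on $(0,\delta]$. Then
\[
 h_p(t)=\alpha(t)\Bigl(c-\int_t^\delta\frac{\vartheta^pw}{\alpha b}\,
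  \dd t'\Bigr)=O(b(t)^{p-2}).
\]
Differentiating $\dot h_p=(h_p+\vartheta^pw)/b$ gives
$h_p^{(r)}=O(b^{p-2-r}t^{-C})$, with $C$ depending on $r$ and $p$. So
$h_p$, and with it $h$, is of class $C^{p-3}$ for every $p$.

(b) For $t<0$, we must take $L'=-L$. For $t>0$, division with remainder
gives a unique $L'$, and the remainder vanishes because $L[\alpha]=0$. In
both regions $\ord L'\le r=\ord L$. Comparing the coefficients of
$1,\partial_t,\dots,\partial_t^r$ in $L'(\vartheta-1)=L$ gives a square
linear system for the coefficients of $L'$. Its matrix is a smooth function
of $t$ that equals $-\id$ for $t\le0$. It is invertible near $t=0$, so $L'$
extends smoothly across $t=0$.
\end{proof}

\begin{thm}\label{thm:flrw}
For every $n\ge2$, the Killing operator $K$ of~\eqref{eq:flrw} has a
finite, locally exact compatibility complex. However, every differential
complex with $B_1=K$ satisfies
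\[
 HC^1_\pc\ne0,\qquad\dim HC^1_\tc>\dim HC^0 .
\]
In particular, no such complex has a Green's witness.
\end{thm}
\begin{proof}
We first compute $\M_K$. For $v=\phi\,\partial_t+\sum_i\psi_i\partial_i$,
the components of $K[v]$ are, up to nowhere vanishing factors,
\[
 \partial_t\phi,\qquad
 k_i=\partial_t\psi_i-e^{-2\alpha}\partial_i\phi,\qquad
 k_{ij}=\partial_i\psi_j+\partial_j\psi_i+2\dot\alpha\,\delta_{ij}\phi .
\]
We regard these expressions as elements of $\D(TM)$. The combination
$\partial_tk_{ij}-\partial_ik_j-\partial_jk_i$ shows that
$\partial_i\partial_j\phi+q\,\delta_{ij}\phi\in\D K$, where
$q=e^{2\alpha}\ddot\alpha$. Applying $\partial_t$ gives
$\dot q\phi\in\D K$. Since
$b^3\dot q=e^{2\alpha}(\beta_3+2\beta_1\beta_2\alpha)\alpha$, it follows
that $\alpha\phi\in\D K$.

The submodule generated by $\partial_t\phi$ and $\alpha\phi$ contains
$\dot\alpha\phi$ and $(e^{-2\alpha}-1)\partial_i\phi$. Hence
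\[
 \D K=\D K^0+\D(\alpha\phi),
\]
where $K^0$ is the Killing operator of Minkowski space. The module
$\M_{K^0}$ is free over $\OO$, with a basis annihilated by all vector
fields. This basis consists of the operators that read off the coefficients
of a Killing field in the standard basis of the Poincar\'e algebra. Among
them are $c_i=\partial_i\phi$ and $c_0=\phi-\sum_ix_i\partial_i\phi$. The
submodule generated by $\alpha\phi=\alpha(c_0+\sum_ix_ic_i)$ is the one
generated by $\alpha c_0,\dots,\alpha c_{n-1}$. Therefore
\begin{equation}\label{eq:split}
 \M_K\cong\OO^{n(n-1)/2}\oplus\mathcal Q^n,\qquad
 \mathcal Q=\D\Big/\Bigl(\D\partial_t+\sum_i\D\partial_i+\D\alpha\Bigr).
\end{equation}

The de~Rham complex gives a finite free resolution of $\OO$. For
$\mathcal Q$, consider the complex
\begin{equation}\label{eq:three}
 u\mapsto(\partial_tu,\alpha u),\qquad
 (f,h)\mapsto(\vartheta-1)h-\alpha bf .
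\end{equation}
Its operators commute with the $\partial_i$. Let $\mathcal T$ be the total
complex of its product with the de~Rham complex in the variables $x_i$.

The complex $\mathcal T$ is locally exact. Indeed, the Poincar\'e lemma in
the $x_i$ reduces this claim to the local exactness of~\eqref{eq:three} on
functions of $t$. The second map is surjective by Lemma~\ref{lem:ode}(a).
If it annihilates $(f,h)$ and $\dot u=f$, then $h-\alpha u$ lies in the
kernel of $\vartheta-1$. So $h=\alpha(u+c)$ for a constant $c$, as
required.

The complex $\mathcal T$ is also a compatibility complex, with module
$\mathcal Q$. Indeed, the Koszul complex of right multiplication by the
$\partial_i$ resolves $\D/\sum_i\D\partial_i\cong\OO[\partial_t]$, so it
suffices to check~\eqref{eq:three} over $\OO[\partial_t]$. If
$L_1\partial_t+L_2\alpha=0$, then $L_2[\alpha]=0$. By
Lemma~\ref{lem:ode}(b), $L_2=L'(\vartheta-1)$ for a unique $L'$. Then
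$L_1=-L'\alpha b$, because $(\vartheta-1)\alpha=\alpha b\,\partial_t$ as
operators. This proves exactness at both remaining nodes.

So $\M_K$ has a finite free resolution whose differential complex is
locally exact. It remains to make it start with $K$. Let $\Z$ be the kernel
of $\D(C_1)\to\D(C_0)$. By Schanuel's lemma, $\Z\oplus F$ has a finite free
resolution for some free module $F$ of finite rank. The mapping cone of a
lift of the inclusion $F\to\Z\oplus F$ is a finite free resolution of $\Z$.
This gives a finite compatibility complex for $K$. It is locally exact by
Section~\ref{sec:dmod}.

Finally, take any complex with $B_1=K$. By~\eqref{eq:split},
$\dim HC^0=n(n-1)/2$. Let $\chi(t)$ equal $0$ for $t\le-2$ and $1$ for
$t\ge-1$. For a Killing field $w$ of Minkowski space, define
$h_w=K[\chi w]$ for $t<0$ and $h_w=0$ for $t>-1$. This section has timelike
compact support. It is locally in the image of $K$, so $B_2h_w=0$.

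Suppose that $h_w=K[v]$ with $v$ past compact. On $\{t<0\}$, the Killing
field $v-\chi w$ vanishes on an open set, hence identically. So, on
$\{t>-1\}$, $v$ is a Killing field of $g$ that agrees with $w$ for $t<0$.
Its time component satisfies $\partial_t\phi=0$ and $\alpha\phi=0$, so it
is zero. Thus $w=\partial_t$ gives a non-zero class in $HC^1_\pc$, which
by~\eqref{eq:vanish} excludes a Green's witness. If $v$ is also future
compact, then it vanishes on an open subset of $\{t>-1\}$, and so $w=0$.
Hence $\dim HC^1_\tc\ge n(n+1)/2$.
\end{proof}

\subsection{A vacuum example}\label{sec:vacuum}
Let $f$ be a smooth function that vanishes on $(-\infty,0]$ and is positive
on $(0,\infty)$. Let $A''=fA$ and $B''=-fB$, with $A=B=1$ on $(-\infty,0]$.
We consider a collision of plane waves with this profile, in the form given
by Szekeres~\cite{szekeres}:
\begin{equation}\label{eq:collide}
 g=-2e^{-F}\dd u\,\dd v+e^{-U}(e^V\dd x^2+e^{-V}\dd y^2)
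 \quad\text{on}\quad M=(-\varepsilon,\varepsilon)^2\times T^2 .
\end{equation}
Here $U$, $V$ and $F$ depend only on $u$ and $v$, which increase to the
future. The torus is compact, so $M$ is globally hyperbolic. The vacuum
equations are
\[
 (e^{-U})_{uv}=0,\qquad 2V_{uv}=U_uV_v+U_vV_u,\qquad
 2F_{uv}=V_uV_v-U_uU_v,
\]
together with the constraint $C=2U_{uu}-U_u^2+2U_uF_u-V_u^2=0$ and its
mirror image under $u\leftrightarrow v$.

On the axis $v=0$, prescribe $e^{-U}=A(u)B(u)$, $e^V=A(u)/B(u)$ and $F=0$.
Prescribe the mirror data on $u=0$. For small $\varepsilon$, the three
displayed equations can be solved one after another as linear Goursat
problems, with unique smooth solutions. They imply $C_v=U_vC$, and $C=0$ on
$v=0$. So $C$ vanishes identically, as does its mirror image. By
uniqueness, for $v\le0$ the solution is the plane wave
$-2\,\dd u\,\dd v+A(u)^2\dd x^2+B(u)^2\dd y^2$, and for $u\le0$ it is the
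mirror image of this wave.

\begin{thm}\label{thm:vacuum}
On the Ricci flat spacetime~\eqref{eq:collide}, any differential complex
that resolves the Killing sheaf has $HC^2_+\ne0$. In particular, no
resolution has a Green's witness.
\end{thm}
\begin{proof}
The region $D=\{u<0,\ v<0\}$ is flat. For a local Killing field $X$ in $D$,
the boost coefficient $\omega(X)=\partial_uX^u=-\partial_vX^v$ is locally
constant. We claim that $\omega(X)=0$ near any boundary point of $D$ around
which $X$ is defined.

Take a boundary point with $u=0$ and $v<0$. Near it,
$R_{acbd}R_e{}^c{}_f{}^d$ is the tensor $2f(u)^2(\dd u)^{\otimes4}$. So,
where $u>0$, the field $X$ preserves the closed form $f^{1/2}\dd u$. Hence
$f^{1/2}X^u$ is constant there. Letting $u\to0$ shows that the constant is
zero. So $X^u=0$ for $u>0$, and $\omega(X)=0$ by continuity. The boundary
points with $v=0$ and $u<0$ are treated symmetrically. Every neighborhood
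of a point with $u=v=0$ contains boundary points of these two kinds, which
proves the claim.

Thus $\omega$ defines a sheaf map from $\K$ to $\R_D$, the constant sheaf
on $D$ extended by zero. The boost $u\partial_u-v\partial_v$ gives a right
inverse, so $\R_D$ is a direct summand of $\K$. The retarded sets form a
paracompactifying family of supports. For such a family, a fine resolution
computes sheaf cohomology. Moreover, the cohomology of $\R_D$ is the
cohomology of $D$ with supports in the members of the family that are
contained in $D$~\cite[Secs.II.4, II.9--10]{bredon}. These members are the
compact subsets of $D$, because $D\subset J^-(\{u=v=0\})$. So $HC^2_+$
contains $H^2_c(D)=H^2_c(\R^2\times T^2)\cong\R$.
\end{proof}

\section{Notes and generalizations}\label{sec:notes}
\subsection{Dependence on the complex}\label{sec:depend}
Even on Minkowski space, not every resolution has a Hodge-like structure.
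Add to the Calabi complex, in degrees $2$ and $3$, two trivial bundles of
rank $2$ joined by the invertible operator
\[
 U=\begin{pmatrix}1&t\partial_t\\0&1\end{pmatrix}.
\]
The result is still a locally exact compatibility complex for $K$. Suppose
that it had a cochain map with scalar principal symbol
$p=g^{-1}(\xi,\xi)^N$. Its diagonal blocks $P$ and $P'$ on the new summands
would satisfy $P'U=UP$. The upper right entry of this equation is
\[
 P'_{11}\,t\partial_t-t\partial_t\,P_{22}=P_{12}-P'_{12}.
\]
The right hand side has order less than $2N$. At $t=0$, the left hand side
has the non-zero symbol $\xi_t\,\partial p/\partial\xi_t$ of degree $2N$,
which is a contradiction. So one has to choose the complex, as
Theorems~\ref{thm:main} and~\ref{thm:einstein} do.

What passes to all compatibility complexes is the contracting homotopy. Let
$K$ be regular on a globally hyperbolic spacetime. Let $(C',B')$ be any
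compatibility complex for it, for instance the explicit Kerr complex
of~\cite{aabkw}, and let $(C,B)$ be ours. There are differential cochain
maps $\Phi\colon C'\to C$ and $\Psi\colon C\to C'$ with
$\id-\Psi\Phi=B'H+HB'$ for a differential homotopy $H$. The operators
\[
 \Lambda_\pm=H+\Psi E\G_\pm\Phi
\]
satisfy $B'\Lambda_\pm+\Lambda_\pm B'=\id$ and
$\supp\Lambda_\pm h\subseteq J^\pm(\supp h)$. So $C'$ is a Green hyperbolic
complex in the sense of~\cite{bms}.

\subsection{Yang-Mills theory}\label{sec:ym}
The other case left open in~\cite[Sec.5.3]{kh-caus} is Yang-Mills theory
linearized about a non-flat connection. Here $K$ is the covariant
derivative $D_a$ on the adjoint bundle. It is of Killing type, so
Theorems~\ref{thm:main} and~\ref{thm:cohom} apply as stated. Suppose that
$K$ is regular and that the background solves the Yang-Mills equations. By
gauge invariance, the linearized Yang-Mills operator $L$ then satisfies
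$LK=0$. Normalize $L$ so that its symbol is
$a_b\mapsto\xi^c\xi_ca_b-\xi_b\xi^ca_c$, and put $E_1[a]=D^ca_c$. Then
$P_0=E_1K$ and $P_1=KE_1+L$ are normally hyperbolic, and $P_1K=KP_0$. By
Proposition~\ref{prp:extend}, they extend to a Hodge-like structure of
degree $1$.

\section{Discussion}\label{sec:discuss}
We have found the backgrounds on which the Hodge-like structure of the
Calabi complex persists. It exists for all auxiliary metrics, in
sufficiently high degree, exactly when the Killing equation is regular
(Theorem~\ref{thm:main}). Among regular backgrounds, it consists of
ordinary wave operators for the background metric exactly when the Einstein
equations hold. It is of second order for every auxiliary metric only in
constant curvature (Theorem~\ref{thm:einstein}). The formulas
of~\cite{kh-caus} for causally restricted cohomologies follow on all
regular backgrounds (Theorem~\ref{thm:cohom}). The conjecture is false if
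it is read as covering all smooth backgrounds (Theorem~\ref{thm:flrw}) or
all resolutions (Section~\ref{sec:depend}). Regularity cannot be dropped
even in vacuum (Theorem~\ref{thm:vacuum}).

Two finer questions are not decided here. We do not know whether every
finite compatibility complex of a regular operator has a Green's witness,
of some more general form, on its own bundles. Nor have we classified the
irregular backgrounds on which the hyperbolic half of the structure exists
without the elliptic half. Finally, our complex is not economical, since
$B_2$ collects all gauge invariants up to order $s+1$. Compact formulas for
the operators $P_l$ on the Kerr background remain to be worked out.

\end{document}
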